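\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dg}{\mathrm{D}^{\mathrm{b}}_{\mathrm{dg}}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\coh}{\cat{Coh}}
\newcommand{\qcoh}{\cat{QCoh}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
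\newcommand{\ke}{\mathcal{E}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}

\title{A pointwise criterion for twisted Fourier--Mukai functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco and Stellari proved that an exact functor between the derived categories of twisted sheaves on smooth projective varieties is of Fourier--Mukai type if it creates no morphisms of negative degree between coherent sheaves. We show that it suffices to test this on skyscraper sheaves, provided that the morphisms of degree zero vanish for one pair of points. The varieties need only be proper. In particular, over an algebraically closed field, every exact functor sending points to simple sheaves is of Fourier--Mukai type. The condition on one pair of points cannot be dropped: every abelian variety of dimension at least two has an exact endofunctor which sends points to vector bundles and is not of Fourier--Mukai type.
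\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be proper schemes over a field $k$, with Brauer classes $\alpha$ and $\beta$, and let $q$ and $p$ be the projections from $X\times Y$ to $X$ and $Y$. An exact functor $F:\Db(X,\alpha)\to\Db(Y,\beta)$ between the bounded derived categories of twisted coherent sheaves is of \emph{Fourier--Mukai type} if it is isomorphic to
\[
\Phi_\ke:=\R p_*(\ke\lotimes q^*(-))
\]
for some \emph{kernel} $\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$.

For smooth projective varieties and trivial twists, Orlov \cite{Or} proved that a fully faithful functor has a kernel, unique up to isomorphism (the adjoint he requires always exists by \cite{BB}). Canonaco and Stellari \cite[Thm.\ 1.1]{CS1} allowed arbitrary twists and replaced full faithfulness by the condition
\begin{equation}\label{eq:CS}
\Hom(F(A),F(B)[j])=0\quad\text{for all }A,B\in\coh(X,\alpha)\text{ and }j<0.
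\end{equation}
Orlov's theorem on fully faithful functors has also been extended to certain singular projective schemes \cite{Ba,LO}, to smooth proper varieties \cite{Ol} and to smooth stacks \cite{Ka,P}. A version for perfect complexes with support on projective schemes, under a hypothesis of the same kind as \eqref{eq:CS}, is in \cite{CS3}. Some hypothesis is needed, because kernels may fail to be unique \cite{CS2} or to exist \cite{RVN,V,CO}.

Condition \eqref{eq:CS} involves all coherent sheaves, and it fails for a functor as simple as the push-forward along a projection $\PP^1\times\PP^1\to\PP^1$. What one usually controls is the family of the objects $F(\ko_x)$, for $x$ a closed point. This leads to the following question.

\medskip
\centerline{\it Can a Fourier--Mukai functor be recognized from the images of the points?}
\medskip

\noindent Our main result gives such a criterion, with no smoothness or projectivity assumption. An \emph{associated subvariety} of $X$ is the closure of an associated point.

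\begin{thm}\label{thm:main}
Let $X$ and $Y$ be proper over $k$, and assume that the associated subvarieties of $X$ have positive dimension. Let $F:\Db(X,\alpha)\to\Db(Y,\beta)$ be an exact functor such that
\begin{equation}\label{eq:P}
\Hom(F(\ko_x),F(\ko_y)[j])=0\quad\text{for all closed points }x,y\in X\text{ and }j<0.
\end{equation}
\begin{itemize}
\item[(i)] There is $\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$ such that $F(A)\cong\Phi_\ke(A)$ for every object $A$, and such that any kernel of $F$ is isomorphic to $\ke$.
\item[(ii)] Suppose moreover that, for all associated subvarieties $Z,Z'$ of $X$,
\begin{equation}\label{eq:O}
\Hom(F(\ko_x),F(\ko_y))=0\quad\text{for some closed points }x\in Z,\ y\in Z'.
\end{equation}
Then $F\cong\Phi_\ke$ as exact functors.
\end{itemize}
\end{thm}

For integral $X$, condition \eqref{eq:O} concerns a single pair of points. Both hypotheses follow from \eqref{eq:CS}, so we recover the theorem of Canonaco and Stellari (which is elementary when $X$ is a point) in the following stronger form.

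\begin{cor}\label{cor:CS}
For $X$ and $Y$ as in Theorem \ref{thm:main}, an exact functor satisfying \eqref{eq:CS} is of Fourier--Mukai type, with kernel unique up to isomorphism.
\end{cor}

The hypotheses are strictly weaker than \eqref{eq:CS}, already for smooth projective varieties. They hold for $\R f_*$ whenever $f$ is a non-constant morphism, and they can hold while \eqref{eq:CS} fails in each of the degrees $-1,\dots,-\dim X$ (Example \ref{ex:fail}). For simple objects, which are the ones occurring in moduli problems, \eqref{eq:O} is not needed.

\begin{cor}\label{cor:simple}
Let $k$ be algebraically closed and $X$ integral of positive dimension. If $F$ satisfies \eqref{eq:P} and $\Hom(F(\ko_x),F(\ko_x))=k$ for all closed $x$, then $F$ is of Fourier--Mukai type, with kernel unique up to isomorphism. This applies to every exact functor sending points to simple sheaves.
\end{cor}

One would like to remove \eqref{eq:O} altogether. This turns out to be impossible.

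\begin{thm}\label{thm:ex}
Let $X$ be an abelian variety of dimension at least two over any field, or an elliptic curve over an imperfect field. There is an exact functor $F:\Db(X)\to\Db(X)$ which sends every $\ko_x$ to a vector bundle and is not isomorphic to any $\Phi_\ke$, even as an additive functor.
\end{thm}

Nor can the degree $j=-1$ be left out of \eqref{eq:P}. Indeed, Vologodsky's non-Fourier--Mukai functor over $\mathbb F_p$ \cite{V} sends $\ko_x$ to a complex with cohomology $\ko_x$ in degrees $-1$ and $0$, so it satisfies \eqref{eq:O}, and \eqref{eq:P} for $j\le-2$. We do not know whether \eqref{eq:O} is needed for curves over a perfect field.

The kernel is built on a category of sufficiently positive sheaves, which plays the role of the subcategories used in \cite{Ka,CS1}. There we lift $F$ to dg enhancements by the truncation argument of \cite{LO}. The idea that points can replace an ample line bundle is due to de Jong and Olander \cite{Ol}. The main new step is Proposition \ref{prop:ext}, which takes the place of \cite[Prop.\ 2.16]{Or} and \cite[Prop.\ 3.7]{CS1}: we view natural transformations as traces and extend them half a degree at a time. Corollary \ref{cor:simple} and Theorem \ref{thm:ex} are proved in Section \ref{sec:sheaves}.

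\medskip
\noindent{\bf Notations.} Categories and functors are $k$-linear, and $(-)^*$ is the $k$-linear dual. A Brauer class is assumed to admit a locally free twisted sheaf of finite positive rank; see \cite{C} for twisted sheaves. We regard $\Db(X,\alpha)$, and its bounded above version $\D^-(X,\alpha)$, as full subcategories of $\D(\qcoh(X,\alpha))$. The letters $x,y$ denote closed points, and $\ko_x$ is the unique simple twisted sheaf supported at $x$. Cohomology sheaves are denoted by $\kh^i$.

\section{Duality and positive sheaves}

In Sections 2 to 4, $X$ and $Y$ are as in Theorem \ref{thm:main} and $F$ is an exact functor satisfying \eqref{eq:P}. We say explicitly when \eqref{eq:O} is assumed.

\subsection{Representability}\label{sub:rep}
Let $\pi_X:\tilde X\to X$ be the projectivization of a locally free $\alpha$-twisted sheaf of positive rank. It carries a $\pi_X^*\alpha^{-1}$-twisted line bundle $\kn_X$. The functor $i_X:=\pi_X^*(-)\otimes\kn_X$ takes values in untwisted complexes. It has a right adjoint $r_X:=\R\pi_{X*}(-\otimes\kn_X^{-1})$, with $r_Xi_X\cong\id$, and a left adjoint $l_X:=r_X(-\otimes\pi_X^!\ko_X)$. The three functors have finite cohomological amplitude and preserve perfect complexes and coherence of cohomology.

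\begin{prop}\label{prop:rep}
The following hold on any proper $k$-scheme $X$.
\begin{itemize}
\item[(i)] For $K\in\D^-(X,\alpha)$ and $m\in\ZZ$ there is an \emph{$m$-approximation} of $K$, that is, a morphism $P\to K$ with $P$ perfect whose cone has cohomology in degrees $\le m$.
\item[(ii)] Let $H$ be a homological functor from $\Db(X,\alpha)$ to finite dimensional vector spaces such that, for each $A$, $H(A[j])=0$ if $j\ll0$. Then $H\cong\Hom(K,-)$ with $K\in\D^-(X,\alpha)$. If the vanishing also holds for $j\gg0$, then $K$ can be taken perfect.
\item[(iii)] If $E\in\D(\qcoh(X))$ and $\bigoplus_j\Hom(P,E[j])$ is finite dimensional for every perfect $P$, then $E\in\Db(X)$.
\end{itemize}
\end{prop}

\begin{proof}
For trivial $\alpha$, (i) is \cite[Thm.\ 4.1]{LN} and (ii) is \cite[Thm.\ 0.4, Ex.\ 0.7]{N}. In general, for (i) apply $r_X$ to a sufficiently good approximation of $i_XK$. For (ii), if $\tilde K$ represents $H\circ r_X$, then $l_X\tilde K$ represents $H$.

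In (iii), the same theorem of \cite{N} gives $E'\in\Db(X)$ and an isomorphism $\Hom(-,E')\cong\Hom(-,E)$ on perfect complexes. By (i), $E'$ is the homotopy colimit of a sequence of perfect complexes $P_n$. The compatible morphisms $P_n\to E$ lift to a morphism $E'\to E$. It induces the given isomorphism, because every morphism from a perfect complex to $E'$ factors through some $P_n$. As perfect complexes generate, $E'\cong E$.
\end{proof}

Let $\omega$ be the dualizing complex of $X$ over $k$ and $\DD:=\R\mathcal{H}om(-,\omega)$. Then $\DD$ is a duality between $\Db(X,\alpha)$ and $\Db(X,\alpha^{-1})$ which sends $\ko_x$ to $\ko_x$. Grothendieck duality gives
\begin{equation}\label{eq:dual}
\Hom(K,\DD A)\cong H^0(X,K\lotimes A)^*
\end{equation}
for $K\in\D^-(X,\alpha^{-1})$ and $A\in\Db(X,\alpha)$. Since $X$ has positive depth at all closed points, $\omega$ lies in degrees $\le-1$ by local duality.

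Put $\sN(A,B):=\Hom(F(A),F(B))$. By Proposition \ref{prop:rep}(ii), applied to $\sN(A,-)$ and $\sN(\DD(-),B)$, there are $C_A\in\D^-(X,\alpha)$ and $K_B\in\D^-(X,\alpha^{-1})$ with
\begin{equation}\label{eq:CK}
\sN(A,-)\cong\Hom(C_A,-),\qquad \sN(-,B)\cong\Hom(K_B,\DD(-)).
\end{equation}
We fix such objects; no functoriality of $C_A$ or $K_B$ will be used. Note that
\begin{equation}\label{eq:swap}
\Hom(C_A,B[j])\cong\sN(A,B[j])\cong\Hom(K_B,(\DD A)[j]).
\end{equation}

\subsection{Half degrees}
Call a twisted coherent sheaf \emph{torsion} if its support contains no associated subvariety of $X$, and \emph{torsion-free} if it has no non-zero torsion subsheaf. The latter means that each of its associated points specializes to an associated point of $X$. Torsion-free sheaves are closed under subsheaves and extensions, and they include the locally free ones.

For $n\in\ZZ$ let $\D^{\le n}\subset\D^-$ and $\D^{\ge n}\subset\Db$ have the usual meaning, and set
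\begin{align*}
\D^{\le n-1/2}&:=\{K\in\D^{\le n}:\kh^n(K)\text{ is torsion}\},\\
\D^{\ge n+1/2}&:=\{B\in\D^{\ge n}:\kh^n(B)\text{ is torsion-free}\}.
\end{align*}
We use this notation for both twists $\alpha^{\pm1}$. For $s\in\frac12\ZZ$, $n\in\ZZ$ and $K\in\D^-$ we have:
\begin{itemize}
\item[(a)] $K\in\D^{\le s}$ if and only if $\Hom(K,B)=0$ for all $B\in\D^{\ge s+1}$.
\item[(b)] The sheaves $\kh^i(K)$ with $i>n$ vanish at $x$ if and only if $\Hom(K,\ko_x[j])=0$ for $j<-n$. In that case $\Hom(K,\ko_x[-n])=0$ if and only if $x\notin\supp\kh^n(K)$.
\item[(c)] If $P\in\D^{\le s}$ is perfect, then $P^\vee\in\D^{\ge1/2-s}$ and $\DD(P^\vee)\in\D^{\le s-1/2}$.
\end{itemize}
Here (a) follows from the definitions and (b) from Nakayama's lemma. For (c), let $n=\lceil s\rceil$. Then $P^\vee\in\D^{\ge-n}$, and $\kh^{-n}(P^\vee)=\mathcal{H}om(\kh^n(P),\ko_X)$ is torsion-free, and zero if $\kh^n(P)$ is torsion. Moreover $\DD(P^\vee)=P\lotimes\omega\in\D^{\le n-1}$.

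\begin{lem}\label{lem:est}
For every $x$, the objects $C_{\ko_x}$ and $K_{\ko_x}$ lie in $\D^{\le0}$. If \eqref{eq:O} holds, then for every $s\in\frac12\ZZ$
\[
B\in\D^{\ge s}\ \Longrightarrow\ K_B\in\D^{\le-s},\qquad
\DD A\in\D^{\ge s}\ \Longrightarrow\ C_A\in\D^{\le-s}.
\]
\end{lem}

\begin{proof}
The first claim is \eqref{eq:P}, by (b) and \eqref{eq:swap}. Let $B\in\D^{\ge s}$ and $n=\lfloor s\rfloor$. The space $\Hom(K_B,\ko_x[j])\cong\Hom(C_{\ko_x},B[j])$ vanishes for $j<n$, so $K_B\in\D^{\le-n}$.

Suppose $s=n+\frac12$ and let $Z$ be an associated subvariety. For fixed $y$, the vanishing $\sN(\ko_x,\ko_y)=0$ means $x\notin\supp\kh^0(K_{\ko_y})$, an open condition on $x$. Since $Z$ is irreducible, we can choose in \eqref{eq:O} the same $x\in Z$ for all the finitely many $Z'$. Then $\supp\kh^0(C_{\ko_x})$ contains no $Z'$, that is, $C_{\ko_x}\in\D^{\le-1/2}$. By (a), the space above vanishes for this $x$ and $j=n$. Hence $Z\not\subset\supp\kh^{-n}(K_B)$, and $K_B\in\D^{\le-s}$.

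The second implication is proved in the same way, exchanging the roles of $x$ and $y$ and using $\Hom(C_A,\ko_y[j])\cong\Hom(K_{\ko_y},(\DD A)[j])$.
\end{proof}

\subsection{Positive sheaves}
For $s\in\frac12\ZZ$ define
\[
\cat V_s:=\{A\in\Db(X,\alpha):A\in\D^{\le s}\text{ and }C_A\in\D^{\le s}\}.
\]
By (a), the second condition says that $\sN(A,-)$ vanishes on $\D^{\ge s+1}$. So the $\cat V_s$ are closed under extensions, they form an increasing and exhaustive filtration, and $\cat V_s[1]=\cat V_{s-1}$.

\begin{definition}
A sheaf $Q\in\coh(X,\alpha)$ is \emph{positive} (for $F$) if it is torsion-free and $C_Q\in\D^{\le0}$. The positive sheaves form the full subcategory $\cat Q:=\cat V_0\cap\D^{\ge1/2}$.
\end{definition}

By definition,
\begin{equation}\label{eq:pos}
\Hom(F(Q),F(B)[j])=0\quad\text{for }Q\in\cat Q,\ B\in\coh(X,\alpha),\ j<0.
\end{equation}

\begin{lem}\label{lem:enough}
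Every torsion-free $A\in\coh(X,\alpha)$ embeds in a positive sheaf with torsion-free cokernel.
\end{lem}

\begin{proof}
Fix $x$ and an affine neighbourhood $U$ of $x$. By Chow's lemma in the form \cite[Cor.\ 2.6]{Co}, applied to the schematic closure of $U$, there are a closed subscheme $X'\subset\PP^N_k$ and a morphism $\pi:X'\to X$ which is an isomorphism over $U$. Let $B$ be the quotient of $\pi^*A$ by its largest subsheaf supported outside $\pi^{-1}(U)$, and put $R_n:=\R\pi_*(B(n))$. For $n\gg0$ this is a sheaf. It is then torsion-free, because it embeds in the direct image of its restriction to $U$, and so has the same associated points as $A|_U$.

We claim that $R_n$ is positive for $n\gg0$. Consider the closed sets
\[
Z_n:=\bigcup_{i>0}\supp\kh^i(C_{R_n}).
\]
By (b), \eqref{eq:swap}, \eqref{eq:dual} and the projection formula, $y\notin Z_n$ if and only if
\[
H^i\bigl(X',(\mathbf L\pi^*K_{\ko_y}\lotimes B)(n)\bigr)=0\quad\text{for all }i>0.
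\]
The complex $\mathbf L\pi^*K_{\ko_y}\lotimes B$ is untwisted and has coherent cohomology in degrees $\le0$. Only its cohomology sheaves in degrees $>-\dim X'$ can contribute to these groups. So, by Serre vanishing, each $y$ lies in only finitely many $Z_n$ with $n\ge0$. The Koszul complex of $\PP^N$ gives a left resolution of $B(n)$ by sums of copies of $B(n-1),\dots,B(n-N-1)$. Therefore $Z_n\subset Z_{n-1}\cup\dots\cup Z_{n-N-1}$. The closed sets $Z_n\cup\dots\cup Z_{n-N}$ thus decrease with $n$, and no closed point belongs to all of them. As $X$ is noetherian, they are eventually empty, which proves the claim.

The $n$-th power of a section of $\ko(1)$ not vanishing at $\pi^{-1}(x)$ defines a morphism $A\to R_n$ which is an isomorphism near $x$. A finite sum of such morphisms, for various $x$, is a locally split injection $A\to Q$ with $Q$ positive. Its cokernel is locally a direct summand of $Q$, so its associated points are among those of $Q$.
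\end{proof}

\begin{lem}\label{lem:res}
\begin{itemize}
\item[(i)] $\Db(X,\alpha)$ is the Verdier quotient of the homotopy category $\Kb(\cat Q)$ by the acyclic complexes. The latter are generated by the short exact sequences with terms in $\cat Q$.
\item[(ii)] For $A\in\D^{\ge1/2}$ and $S\in\Db(X,\alpha)$ there is a distinguished triangle
\[
V\to W\to S\to V[1]
\]
with $V\in\cat V_0$ and $W\in\D^{\ge1/2}$, such that $\Hom(A,W)\to\Hom(A,S)$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\cat F$ be the category of torsion-free sheaves. On a noetherian scheme every coherent sheaf is a quotient of a finite sum of ideal sheaves. Apply this to $E^\vee\otimes A$, with $E$ a locally free $\alpha$-twisted sheaf of positive rank, and tensor with $E$. It follows that every $A\in\coh(X,\alpha)$ is a quotient of an object of $\cat F$. Since $\cat F$ is closed under subsheaves, every bounded complex receives a quasi-isomorphism from an object of $\Kb(\cat F)$.

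Next, every $A^\bullet\in\Kb(\cat F)$ has a quasi-isomorphism to an object of $\Kb(\cat Q)$. Let $A^i$ be its first non-positive term and choose $A^i\subset Q$ as in Lemma \ref{lem:enough}. Replace $A^i$ by $Q$ and $A^{i+1}$ by the push-out, which is an extension of $Q/A^i$ by $A^{i+1}$, and repeat. The process stops: once the end of the complex is reached, each step passes from a last term $A\in\cat V_m$ with $m\ge1$ to a last term $Q/A\in\cat V_{m-1}$. By \cite[Prop.\ I.3.3]{Ha}, $\Db(X,\alpha)$ is therefore the quotient by the acyclic complexes both of $\Kb(\cat F)$ and of $\Kb(\cat Q)$.

Let $0\to Q^0\to Q^1\to Q^2\to\cdots$ be a bounded acyclic complex in $\cat Q$. The sheaf $Q':=Q^1/Q^0$ lies in $\cat V_0$ and embeds in $Q^2$, so it is positive. The short exact sequence $Q^0\to Q^1\to Q'$ maps to our complex, with cone homotopy equivalent to the shorter acyclic complex $Q'\to Q^2\to\cdots$. We conclude by induction.

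(ii) Replacing $A$ by a sum of copies of it, it suffices to lift a single morphism $f:A\to S$. Represent $A$ by $A^\bullet\in\Kb(\cat F)$. The sheaf $A^0/\mathrm{im}(A^{-1})$ is an extension of a subsheaf of $A^1$ by $\kh^0(A)$, hence torsion-free. So we may assume $A^i=0$ for $i<0$. By the proof of (i) and the calculus of fractions in $\Kb(\cat F)$, $f$ is represented by a chain map $A^\bullet\to Q^\bullet$, where $Q^\bullet\in\Kb(\cat Q)$ represents $S$. Take the stupid truncations $W:=\sigma^{\ge0}Q^\bullet$ and $V:=(\sigma^{<0}Q^\bullet)[-1]$.
\end{proof}

\section{Traces and isomorphisms of functors}

In this section natural transformations are not assumed to commute with shifts.

\subsection{Traces}
Put $\sM(A,B):=\sN(B,A)^*$. This is contravariant in $A$ and covariant in $B$, and we write its functoriality as composition. Thus for $m\in\sM(A,B)$, $u:A'\to A$ and $v:B\to B'$, the element $vmu\in\sM(A',B')$ is the linear form $n\mapsto m(F(u)\circ n\circ F(v))$.

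A \emph{trace} on a full subcategory $\cat U\subset\Db(X,\alpha)$ is a family $t$ of linear forms on the spaces $\sM(A,A)$, for $A\in\cat U$, such that
\[
t(mu)=t(um)\quad\text{for all }u:A\to B\text{ in }\cat U\text{ and }m\in\sM(B,A).
\]
Since the spaces $\sN(A,B)$ are finite dimensional, the rule $t(m)=m(\theta_A)$ identifies the traces on $\cat U$ with the natural transformations $\theta:F|_{\cat U}\to F|_{\cat U}$.

\begin{lem}\label{lem:trace}
Let $\cat U'\subset\cat U$ be full additive subcategories. Every trace on $\cat U'$ extends uniquely to $\cat U$ if one of the following holds.
\begin{itemize}
\item[(i)] For all $A,B\in\cat U$ there are $e:W_2\to W_1$ in $\cat U'$ and $m_0\in\sM(W_1,B)$, with $m_0e=0$, inducing an exact sequence
\[
\Hom(A,W_2)\to\Hom(A,W_1)\to\sM(A,B)\to0.
\]
\item[(ii)] For all $A,B\in\cat U$ there are $W\in\cat U'$ and $m_0\in\sM(A,W)$ inducing a bijection $\Hom(W,B)\to\sM(A,B)$.
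\end{itemize}
\end{lem}

\begin{proof}
Assume (i) and let $t$ be a trace on $\cat U'$. Any $m\in\sM(A,A)$ can be written as $m'h$, with $A'\in\cat U'$, $h:A\to A'$ and $m'\in\sM(A',A)$. An extension must satisfy $t(m)=t(hm')$, so it is unique.

To see that this formula defines a linear form, suppose that $\sum_im_ih_i=0$, where $h_i:A\to A_i$ and $A_i\in\cat U'$. Apply (i) to the pair $(A\oplus\bigoplus_iA_i,\,A)$. We get $m_i=m_0g_i$ for some $g_i:A_i\to W_1$, and then $\sum_ig_ih_i=eh$ for some $h:A\to W_2$. Hence
\[
\sum_it(h_im_i)=\sum_it(g_ih_im_0)=t(ehm_0)=t(hm_0e)=0.
\]
Finally, if $u:A\to B$ and $m=m'h\in\sM(B,A)$, then $t(mu)$ and $t(um)$ are both equal to $t(hum')$.

The argument applies to any linear functor between additive categories with finite dimensional $\Hom$'s. Case (ii) is case (i) for the opposite categories, with $W_2=0$.
\end{proof}

\subsection{Extension from positive sheaves}

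\begin{prop}\label{prop:ext}
Assume \eqref{eq:P} and \eqref{eq:O}. Every natural endomorphism of $F|_{\cat Q}$ extends uniquely to a natural endomorphism of $F$, and the extension commutes with shifts.
\end{prop}

\begin{proof}
\emph{Step 1: from $\cat Q$ to $\D^{\ge1/2}$.} Let $\cat U_s:=\cat V_s\cap\D^{\ge1/2}$. Then $\cat U_0=\cat Q$ and $\bigcup_s\cat U_s=\D^{\ge1/2}$. We check condition (i) of Lemma \ref{lem:trace} for $\cat U_{s-1/2}\subset\cat U_s$, where $s\ge\frac12$.

Let $A,B\in\cat U_s$ and choose a $(-2)$-approximation $P\to C_B$. Then $P\in\D^{\le s}$. Put $S:=\DD(P^\vee)$. By (c), $S\in\D^{\le s-1/2}$ and $\DD S\in\D^{\ge1/2-s}$, so Lemma \ref{lem:est} gives $S\in\cat V_{s-1/2}$. By \eqref{eq:dual} and \eqref{eq:CK} we have a natural transformation
\[
\Hom(-,S)\cong\Hom(P,-)^*\longrightarrow\Hom(C_B,-)^*\cong\sM(-,B).
\]
It is bijective on $\D^{\ge0}$, and in particular at $A$. Lemma \ref{lem:res}(ii) gives a triangle $V\to W_1\to S\to V[1]$ such that $\Hom(A,W_1)\to\Hom(A,S)$ is onto. Applied again, it gives $W_2\to V$ such that $\Hom(A,W_2)\to\Hom(A,V)$ is onto. As $\cat V_{s-1/2}$ contains $\cat V_0$ and is closed under extensions, both $W_i$ lie in $\cat U_{s-1/2}$. The composite $e:W_2\to W_1$ and the element $m_0$ given by $W_1\to S$ have the required properties.

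\emph{Step 2: from $\D^{\ge1/2}$ to $\Db(X,\alpha)$.} Let $s\in\frac12\ZZ$ and $A,B\in\D^{\ge s}$. By Lemma \ref{lem:est}, $K_A\in\D^{\le-s}$. For a sufficiently good approximation $P\to K_A$ we have $P\in\D^{\le-s}$, and the natural transformation
\begin{equation}\label{eq:step2}
\Hom(P^\vee,-)\cong H^0(X,P\lotimes-)\longrightarrow H^0(X,K_A\lotimes-)\cong\sM(A,-)
\end{equation}
is bijective at $B$. By (c), $P^\vee\in\D^{\ge s+1/2}$. So condition (ii) of Lemma \ref{lem:trace} holds for $\D^{\ge s+1/2}\subset\D^{\ge s}$. Letting $s$ decrease, we obtain existence and uniqueness of the extension.

\emph{Step 3: shifts.} Let $\theta$ be a natural endomorphism of $F$. Identifying $F(A[1])$ with $F(A)[1]$, we define another one by $\nu_A:=\theta_A-\theta_{A[1]}[-1]$. By uniqueness it is enough to prove $\nu_Q=0$ for $Q\in\cat Q$.

Let $0\to Q\to B\to B'\to0$ be exact in $\coh(X,\alpha)$, with connecting morphism $w:B'\to Q[1]$. The pair $(\theta_Q,\theta_B)$ extends to an endomorphism $(\theta_Q,\theta_B,h)$ of the triangle $F(Q)\to F(B)\to F(B')\to F(Q)[1]$. The difference $h-\theta_{B'}$ vanishes on $F(B)$, so it factors through a morphism $F(Q)[1]\to F(B')$. This is zero by \eqref{eq:pos}. Thus
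\[
\theta_Q[1]\circ F(w)=F(w)\circ\theta_{B'}=\theta_{Q[1]}\circ F(w),
\]
that is, $\nu_Q\circ F(w[-1])=0$.

Every $u:A\to Q$ with $A\in\D^{\ge1}$ factors through such a morphism $w[-1]$. Indeed, represent $u$ by a chain map $A^\bullet\to B^\bullet$ and a quasi-isomorphism $Q\to B^\bullet$, with $A^i=0$ for $i\le0$ and $B^i=0$ for $i<0$. Then $Q\to B^0$ is injective and its composite with $u$ is zero. It follows that $\nu_Q\circ F(u)=0$.

By \eqref{eq:step2} with $s=\frac12$, every $m\in\sM(Q,Q)$ has the form $um_0$, with $u:P^\vee\to Q$ and $P^\vee\in\D^{\ge1}$. Therefore $m(\nu_Q)=m_0(\nu_Q\circ F(u))=0$ for all $m$, and $\nu_Q=0$.
\end{proof}

\begin{cor}\label{cor:ext}
Assume \eqref{eq:P} and \eqref{eq:O}, and let $F':\Db(X,\alpha)\to\Db(Y,\beta)$ be exact with $F'(A)\cong F(A)$ for every $A$. Then any isomorphism $F|_{\cat Q}\cong F'|_{\cat Q}$ extends to an isomorphism of exact functors $F\cong F'$.
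\end{cor}

\begin{proof}
The functor $F\oplus F'$ satisfies \eqref{eq:P} and \eqref{eq:O} and has the same positive sheaves as $F$. By Proposition \ref{prop:ext} for $F\oplus F'$, natural transformations between any two of $F$ and $F'$ extend uniquely from $\cat Q$, compatibly with shifts. By uniqueness, the extensions of an isomorphism and of its inverse are inverse to each other.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Enhance $\D(\qcoh(X,\alpha))$ by the dg quotient of all complexes by the acyclic ones, and let $\Dg(X,\alpha)$ be the full dg subcategory corresponding to $\Db(X,\alpha)$. A \emph{morphism} of dg categories will be a morphism in the localization at the quasi-equivalences. We use two universal properties (see \cite{D} and \cite[Sect.\ 4]{Ke}). A morphism to a pretriangulated dg category extends uniquely to the pretriangulated hull of its source. A morphism whose $H^0$ annihilates a full subcategory factors uniquely through the corresponding dg quotient.

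\subsection{A dg lift}

\begin{lem}\label{lem:lift}
There is a unique morphism $f:\Dg(X,\alpha)\to\Dg(Y,\beta)$ such that $H^0(f)|_{\cat Q}\cong F|_{\cat Q}$.
\end{lem}

\begin{proof}
Let $\cat B\subset\Dg(Y,\beta)$ be the full dg subcategory on the essential image of $F|_{\cat Q}$. By \eqref{eq:pos}, the projection $\tau_{\le0}\cat B\to H^0(\cat B)$ is a quasi-equivalence. Regarding $\cat Q$ as a dg category in degree zero, we obtain a morphism
\[
f_0:\ \cat Q\xrightarrow{\ F\ }H^0(\cat B)\xleftarrow{\ \sim\ }\tau_{\le0}\cat B\longrightarrow\cat B.
\]
It is the only morphism $\cat Q\to\cat B$ whose $H^0$ is isomorphic to $F|_{\cat Q}$. Indeed, the constructions $\tau_{\le0}$ and $H^0$ preserve quasi-equivalences, the arrows $H^0\leftarrow\tau_{\le0}\to\id$ are natural, and on $\cat Q$ they are identities.

The morphism $f_0$ extends uniquely to a morphism $f_1$ from the dg category of bounded complexes in $\cat Q$ to $\Dg(Y,\beta)$. By Lemma \ref{lem:res}(i), it remains to show that $G:=H^0(f_1)$ annihilates every short exact sequence $0\to Q_1\to Q_2\to Q_3\to0$ in $\cat Q$. Let $T\in\Kb(\cat Q)$ be the cone of $Q_1\to Q_2$. The chain map $T\to Q_3$ induces a morphism $G(T)\to F(Q_3)$ compatible with the morphisms from $F(Q_2)$. There is only one such morphism, since $\Hom(F(Q_1)[1],F(Q_3))=0$. As $G(T)$ and $F(Q_3)$ are both cones of $F(Q_1)\to F(Q_2)$, it is an isomorphism.
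\end{proof}

\subsection{Kernels of dg functors}
If $\Phi_\ke$ maps $\Db(X,\alpha)$ to $\Db(Y,\beta)$, its defining formula gives a morphism $\Phi^{\mathrm{dg}}_\ke:\Dg(X,\alpha)\to\Dg(Y,\beta)$. The next lemma is a variant of a theorem of To\"en; see \cite{BNP} for closely related statements.

\begin{lem}\label{lem:kernel}
For every morphism $f:\Dg(X,\alpha)\to\Dg(Y,\beta)$ there is an object $\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$ with $H^0(f)\cong\Phi_\ke$. Moreover $\Phi^{\mathrm{dg}}_\ke=\Phi^{\mathrm{dg}}_{\ke'}$ implies $\ke\cong\ke'$.
\end{lem}

\begin{proof}
We first reduce to trivial twists, with the notation of Section \ref{sub:rep} and $\pi:=\pi_X\times\pi_Y$. If $i_Yfr_X$ has kernel $\tilde\ke$, then $f=r_Y(i_Yfr_X)i_X$ has kernel $\R\pi_*(\tilde\ke\otimes(\kn_X\boxtimes\kn_Y^{-1}))$. Conversely, $i_Y\Phi^{\mathrm{dg}}_\ke r_X$ has kernel $\pi^*\ke\otimes(\kn_X^{-1}\boxtimes\kn_Y)$, from which the previous formula recovers $\ke$. So let $\alpha$ and $\beta$ be trivial.

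Let $\cat P$ be the dg category of perfect complexes on $X$. By \cite[Thms.\ 7.2 and 8.9]{T} (see also \cite[Thm.\ 1.2]{BFN}), $\ke\mapsto\Phi_\ke^{\mathrm{dg}}|_{\cat P}$ is a bijection from isomorphism classes in $\D(\qcoh(X\times Y))$ to morphisms from $\cat P$ to the enhancement of $\D(\qcoh(Y))$, and $\Phi_\ke$ is the derived left Kan extension of this restriction. This gives the second statement. It also gives an object $\ke$ corresponding to $f|_{\cat P}$. The counit of the Kan extension is a natural transformation $\epsilon:\Phi_\ke\to H^0(f)$ on $\Db(X)$, invertible on perfect complexes.

For $P$ perfect on $X$ and $R$ perfect on $Y$, the space
\[
\bigoplus_j\Hom(P^\vee\boxtimes R,\ke[j])\cong\bigoplus_j\Hom(R,f(P)[j])
\]
is finite dimensional. Such box products generate the perfect complexes on $X\times Y$ as a thick subcategory \cite[Lemma 3.4.1]{BB}. Hence $\ke\in\Db(X\times Y)$ by Proposition \ref{prop:rep}(iii).

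Fix $R$. By Proposition \ref{prop:rep}(ii), the functor $\Hom(R,f(-))$ is represented by a perfect complex, so it vanishes on $\Db(X)\cap\D^{\le m}$ for some $m$. After decreasing $m$ the same is true of $\Hom(R,\Phi_\ke(-))$, because $\ke$ is bounded. Both functors then invert an $(m-1)$-approximation of any $A\in\Db(X)$. So $\Hom(R,\epsilon_A)$ is bijective. Since $R$ was arbitrary, $\epsilon_A$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:kernel}
If $F$ satisfies \eqref{eq:P}, there is $\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$, unique up to isomorphism, such that $\Phi_\ke|_{\cat Q}\cong F|_{\cat Q}$.
\end{prop}

\begin{proof}
For any such $\ke$, the functor $\Phi_\ke$ maps $\Db(X,\alpha)$ to $\Db(Y,\beta)$, since $\cat Q$ generates $\Db(X,\alpha)$. Now combine Lemmas \ref{lem:lift} and \ref{lem:kernel}.
\end{proof}

\subsection{End of the proof}
Let $\ke$ be as in Proposition \ref{prop:kernel}. By uniqueness, any kernel of $F$ is isomorphic to $\ke$. Represent $A\in\Db(X,\alpha)$ by a bounded complex $Q^\bullet$ in $\cat Q$. Both $F(A)$ and $\Phi_\ke(A)$ are, up to the same shift, convolutions of the complex of objects $F(Q^\bullet)\cong\Phi_\ke(Q^\bullet)$. A bounded complex with no morphisms of negative degree between its terms has a unique convolution up to isomorphism (\cite[Lemma 2.1]{Ka}, \cite[Lemma 3.2]{CS1}). By \eqref{eq:pos} we get $F(A)\cong\Phi_\ke(A)$, which proves (i). Part (ii) is Corollary \ref{cor:ext} for $F'=\Phi_\ke$.\qed

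\begin{proof}[Proof of Corollary \ref{cor:CS}]
Clearly \eqref{eq:CS} implies \eqref{eq:P}. If \eqref{eq:O} fails, there are an associated subvariety $Z$, of dimension $e>0$, and a point $y$ such that $Z\subset\supp\kh^0(K_{\ko_y})$. The sheaf $S:=\kh^0(K_{\ko_y})\otimes\ko_Z$ has support $Z$. Hence the lowest non-zero cohomology sheaf of $\DD S$ is $A:=\kh^{-e}(\DD S)$. Dualizing $A[e]\to\DD S$ gives a non-zero morphism $S\to(\DD A)[-e]$, whose target lies in $\D^{\ge0}$. Its composite with $K_{\ko_y}\to S$ is non-zero, because the latter is onto on $\kh^0$. By \eqref{eq:swap}, $\Hom(F(A),F(\ko_y)[-e])\ne0$, contradicting \eqref{eq:CS}.
\end{proof}

\section{Functors sending points to sheaves}\label{sec:sheaves}

Condition \eqref{eq:P} is automatic when all the $F(\ko_x)$ are sheaves. Such functors can be far from satisfying \eqref{eq:CS}, even when \eqref{eq:O} holds.

\begin{ex}\label{ex:fail}
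Let $k$ be algebraically closed. On a smooth projective curve $Y$ of genus at least $3$, take non-isomorphic line bundles $S,T$ of equal degree and independent classes $\xi_1,\xi_2\in\mathrm{Ext}^1(T,S)$. On a smooth projective variety $X$, take independent sections $s_1,s_2$ of a line bundle $L$ with a common zero $x_0$. The class $s_1\xi_1+s_2\xi_2$ defines an extension
\[
0\to L\boxtimes S\to\ke\to\ko_X\boxtimes T\to0.
\]
The sheaf $\Phi_\ke(\ko_x)$ is the extension of $T$ by $S$ with class $s_1(x)\xi_1+s_2(x)\xi_2$. There are no non-zero morphisms between extensions with independent classes, so \eqref{eq:O} holds. Now let $A$ be a sufficiently negative line bundle on a smooth subvariety of dimension $e\ge1$. Then $\Phi_\ke(A)[e]$ is a sheaf mapping onto $T$, while $\Phi_\ke(\ko_{x_0})=S\oplus T$. So \eqref{eq:CS} fails in degree $-e$ for every $1\le e\le\dim X$.
\end{ex}

\subsection{Simple objects}

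\begin{proof}[Proof of Corollary \ref{cor:simple}]
By Theorem \ref{thm:main}, we only have to find a kernel when $\sN(\ko_x,\ko_y)\ne0$ for all $x,y$. Fix $x$ and put $E:=F(\ko_x)$ and $\kl:=\kh^0(C_{\ko_x})$. The canonical morphism $C_{\ko_x}\to\kl$ corresponds to some $e:E\to F(\kl)$, and $u\mapsto F(u)\circ e$ is a bijection
\[
\Hom(\kl,\ko_y)\to\Hom(E,F(\ko_y)).
\]
So $\kl$ has full support. As $X$ is reduced, $\kl$ is a twisted line bundle on the open set $U$ where its fibres have dimension one, and $x\in U$. For $y\in U$ let $e_y:E\to F(\ko_y)$ be the morphism corresponding to $\kl\to\kl|_y\cong\ko_y$. It is non-zero, and $e_x$ is invertible because $E$ is simple.

Let $R$ be a perfect generator of $\D(\qcoh(Y,\beta))$, for instance the image under $l_Y$ of a perfect generator on $\tilde Y$ \cite[Thm.\ 3.1.1]{BB}. By Proposition \ref{prop:rep}(ii), $\Hom(R,F(-))\cong\Hom(P,-)$ with $P$ perfect. Thus $e$ induces a map of graded spaces $\Hom^\bullet(R,E)\to\Hom^\bullet(P,\kl)$, that is, a morphism
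\[
\Hom^\bullet(R,E)\otimes\ko_X\to P^\vee\lotimes\kl.
\]
Its derived fibre at $y\in U$ is $\Hom^\bullet(R,e_y)$. The support of its cone is closed and misses $x$, so $e_y$ is invertible for $y$ near $x$. The isomorphism class of $F(\ko_y)$ is therefore locally constant, hence constant. It follows that $U=X$ and that all the $e_y$ are invertible.

We have $\Phi_{\kl^\vee\boxtimes E}(A)\cong\bigoplus_j\Hom(\kl[j],A)\otimes E[j]$. Sending $u:\kl[j]\to A$ to $F(u)\circ e[j]$ defines a morphism of exact functors $\Phi_{\kl^\vee\boxtimes E}\to F$, invertible on every $\ko_y$. After applying $\Hom(R,-)$, it becomes a morphism between functors represented by perfect complexes. By the Yoneda lemma it comes from a morphism of these complexes, whose cone is zero by (b). Hence $F\cong\Phi_{\kl^\vee\boxtimes E}$.
\end{proof}

\subsection{A functor without a kernel}
We now prove Theorem \ref{thm:ex} by deforming the action of a Fourier--Mukai functor on morphisms with a derivation of a residue field. Passing through a generic point to obtain non-Fourier--Mukai functors is an idea of \cite{RV}.

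Let $d=\dim X$ and let $Y$ be the dual abelian variety. The Poincar\'e bundle defines equivalences $\Psi:\Db(X)\to\Db(Y)$ and $\Psi':\Db(Y)\to\Db(X)$, with $\Psi^{-1}\cong(-1)^*\Psi'[d]$ \cite{Mu}. Choose an integral closed subscheme $Z\subsetneq Y$, with generic point $\zeta$ and function field $\kappa$, such that $\Omega_{\kappa/k}\ne0$. If $d\ge2$, any curve will do. If $d=1$ and $k$ is imperfect, take a closed point lying over an inseparable point of $\PP^1$ under a finite morphism $Y\to\PP^1$.

Let $L$ be very ample on $Y$. Ratios of sections of $L|_Z$ generate $\kappa$. So there are sections $f_0\ne0$ and $f_1$ of $L|_Z$ and a $k$-derivation $\partial$ of $\kappa$ such that $\partial t=1$, where $t:=f_1/f_0$. Fix a generator of $L_\zeta$ lifting $f_0$, and a $k$-linear map $\lambda:\kappa\to k$ with $\lambda(1)=1$.

\medskip
\noindent\emph{The construction.} For $V\in\Db(Y)$ let $\mu(V)$ be the socle of the $\ko_{Y,\zeta}$-module $\kh^0(V)_\zeta$. This is a $k$-linear functor to finite dimensional $\kappa$-vector spaces, and $\mu(V\otimes L^2)=\mu(V)$ through the chosen generator. Let $G(V):=V\otimes(L^{-2}[d])$, an exact functor commuting strictly with shifts. Serre duality is a natural perfect pairing
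\[
\langle\ ,\ \rangle:\Hom(V,G(W))\times\Hom(W,V\otimes L^2)\to k.
\]
Define $\iota:\Hom_\kappa(\mu V,\mu W)\to\Hom(V,G(W))$ by $\langle\iota(h),g\rangle=\lambda(\mathrm{tr}_\kappa(h\circ\mu g))$. By cyclicity of the trace, $\iota$ is natural in $V$ and $W$.

Choose for each $V$ a connection $\nabla_V$ on $\mu V$, that is, an additive map with $\nabla_V(av)=\partial(a)v+a\nabla_V(v)$. For $f:V\to W$ put
\[
\delta_0(f):=\iota(\nabla_W\circ\mu f-\mu f\circ\nabla_V),\qquad
\delta(f):=\sum_{n\in\ZZ}\delta_0(f[n])[-n].
\]
The sum is finite. The map $\delta$ is $k$-linear, commutes with shifts and satisfies $\delta(gf)=\delta(g)f+G(g)\delta(f)$. Therefore
\[
T(V):=V\oplus G(V),\qquad T(f):=\begin{pmatrix}f&0\\ \delta(f)&G(f)\end{pmatrix}
\]
is a $k$-linear functor commuting with shifts.

\begin{lem}\label{lem:T}
The functor $T$ is exact, and it is not isomorphic to $\id\oplus G$ as an additive functor.
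\end{lem}

\begin{proof}
Extend a distinguished triangle to a sequence $u_i:V_i\to V_{i+1}$, $i\in\ZZ$, with $u_{i+3}=u_i[1]$. The $\mu V_i$ form a bounded complex of $\kappa$-vector spaces. In suitable bases its differentials have entries $0$ and $1$, so there are connections $\nabla'_i$ on the $\mu V_i$ commuting with the $\mu u_i$. The maps $h_i:=\nabla_{V_i}-\nabla'_i$ are $\kappa$-linear, and $\delta_0(u_i)=\iota(h_{i+1})u_i-G(u_i)\iota(h_i)$. Setting $\sigma_i:=\sum_n\iota(h_{i+3n})[-n]$, we get
\[
\sigma_{i+3}=\sigma_i[1],\qquad\delta(u_i)=\sigma_{i+1}u_i-G(u_i)\sigma_i.
\]
So the matrices $\left(\begin{smallmatrix}1&0\\ \sigma_i&1\end{smallmatrix}\right)$ give an isomorphism from the image of the triangle under $\id\oplus G$ to its image under $T$. Hence $T$ is exact.

Suppose that $T\cong\id\oplus G$, and restrict all functors to the full subcategory with objects $V:=\ko_Z$ and $W:=L|_Z$. There is an exact sequence of finite dimensional spaces of natural transformations
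\[
0\to\Nat(\id,G)\to\Nat(\id,T)\to\Nat(\id,\id).
\]
Counting dimensions, as in Miyata's splitting criterion \cite{Mi}, the last map is onto. A lift of the identity consists of $\sigma_V:V\to G(V)$ and $\sigma_W:W\to G(W)$ such that $\delta(f)=\sigma_Wf-G(f)\sigma_V$ for all $f:V\to W$.

Regard $f_i$ as a morphism $V\to W$, and let $f'_i:W\to V\otimes L^2$ be multiplication by $f_i$. By naturality of the pairing,
\[
\langle\delta(f_i),f'_j\rangle=\langle\sigma_W,f_if_j\rangle-\langle\sigma_V,f_if_j\rangle,
\]
which is symmetric in $i$ and $j$. On the other hand $\mu V=\mu W=\kappa$, and we can write $\nabla_V=\partial+a$ and $\nabla_W=\partial+b$ with $a,b\in\kappa$. The functor $\mu$ sends $f_0,f'_0$ to $1$ and $f_1,f'_1$ to $t$, and $\delta(f_i)=\delta_0(f_i)$. Thus
\[
\langle\delta(f_1),f'_0\rangle-\langle\delta(f_0),f'_1\rangle
=\lambda\bigl(1+(b-a)t\bigr)-\lambda\bigl((b-a)t\bigr)=1,
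\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Define exact endofunctors of $\Db(X)$ by
\[
F:=\Psi'\circ(-\otimes L)\circ T\circ\Psi,\qquad
F_0:=\Psi'\circ(-\otimes L)\circ(\id\oplus G)\circ\Psi.
\]
The second is of Fourier--Mukai type, and $F\not\cong F_0$ by Lemma \ref{lem:T}. Over $\bar k$, the vector bundle $P_x:=\Psi(\ko_x)$ is an iterated extension of algebraically trivial line bundles. An ample line bundle on $Y$ has cohomology only in degree $0$, and its inverse only in degree $d$. By cohomology and base change,
\[
F(\ko_x)=\Psi'(P_x\otimes L)\oplus\Psi'(P_x\otimes L^{-1})[d]
\]
is a vector bundle. In particular $F$ satisfies \eqref{eq:P}.

Let $Q$ be positive for $F$. For a closed point $y\in Y$, the object $B:=\Psi^{-1}(\ko_y)[-d]$ is a vector bundle, and $T\Psi(B)\cong\ko_y[-d]\oplus\ko_y$. Hence $\Hom(\Psi(Q),\ko_y[j])$ is a direct summand of $\Hom(F(Q),F(B)[j])$, which vanishes for $j<0$ by \eqref{eq:pos}. So $\Psi(Q)\in\D^{\le0}$. Being the direct image of a sheaf flat over $Y$, $\Psi(Q)$ is locally a finite complex of free modules in degrees $\ge0$. It is therefore a vector bundle. Since $\zeta$ is not the generic point of $Y$, we get $\mu(\Psi(Q)[n])=0$ for all $n$.

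It follows that $F|_{\cat Q}=F_0|_{\cat Q}$. If $F\cong\Phi_\ke$ as additive functors, Proposition \ref{prop:kernel} shows that $\ke$ is isomorphic to the kernel of $F_0$. Then $F\cong F_0$, which is false.
\end{proof}

\begin{thebibliography}{RVN}

\bibitem[Ba]{Ba} M.~Ballard, \emph{Equivalences of derived categories of sheaves on quasi-projective schemes}, arXiv:0905.3148.

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis, D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler, A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).

\bibitem[BB]{BB} A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[C]{C} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

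\bibitem[CO]{CO} A.~Canonaco, M.~Ornaghi, \emph{New examples of non-Fourier-Mukai exact functors via non-isomorphic octahedra}, arXiv:2601.21559.

\bibitem[CS1]{CS1} A.~Canonaco, P.~Stellari, \emph{Twisted Fourier-Mukai functors}, Adv. Math. 212 (2007).

\bibitem[CS2]{CS2} A.~Canonaco, P.~Stellari, \emph{Non-uniqueness of Fourier-Mukai kernels}, Math. Z. 272 (2012).

\bibitem[CS3]{CS3} A.~Canonaco, P.~Stellari, \emph{Fourier-Mukai functors in the supported case}, Compos. Math. 150 (2014).

\bibitem[Co]{Co} B.~Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. 22 (2007).

\bibitem[D]{D} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. 126 (2004).

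\bibitem[Ke]{Ke} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM (Madrid, 2006), Vol.~II.

\bibitem[LN]{LN} J.~Lipman, A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. 51 (2007).

\bibitem[LO]{LO} V.~Lunts, D.~Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Mi]{Mi} T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. 7 (1967).

\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[N]{N} A.~Neeman, \emph{Triangulated categories with a single compact generator, and two Brown representability theorems}, arXiv:1804.02240.

\bibitem[Ol]{Ol} N.~Olander, \emph{Orlov's theorem in the smooth proper case}, arXiv:2006.15173.

\bibitem[Or]{Or} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

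\bibitem[P]{P} F.~Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, arXiv:2405.19676.

\bibitem[RV]{RV} A.~Rizzardo, M.~Van den Bergh, \emph{Scalar extensions of derived categories and non-Fourier-Mukai functors}, Adv. Math. 281 (2015).

\bibitem[RVN]{RVN} A.~Rizzardo, M.~Van den Bergh, \emph{An example of a non-Fourier-Mukai functor between derived categories of coherent sheaves}, with an appendix by A.~Neeman, Invent. Math. 216 (2019).

\bibitem[T]{T} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[V]{V} V.~Vologodsky, \emph{Triangulated endofunctors of the derived category of coherent sheaves which do not admit DG liftings}, arXiv:1604.08662.

\end{thebibliography}

\end{document}
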